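\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ztwo}{\Z/2\Z}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\FR}{\mathsf{Z}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\SSS}{\mathsf{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\ev}{\overrightarrow{\operatorname{ev}}}
\newcommand{\tcoev}{\overleftarrow{\operatorname{coev}}}
\newcommand{\Cart}{\mathfrak{h}}
\newcommand{\ospn}{\mathfrak{osp}(2 \vert 2n)}
\newcommand{\UH}{\overline{U}^{H}_q(\ospn)}
\newcommand{\uu}{\mathfrak{u}}
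\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bq}{\mathbf{q}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{MainThm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\title{Relative modularity for $\mathfrak{osp}(2 \vert 2n)$ from supercharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Porter and Young that weight modules over the restricted unrolled quantum group of $\ospn$, at a root of unity of odd order $r$, form a relative modular category. The proof does not need their assumption that $r$ does not divide $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
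\tableofcontents

\section*{Introduction}

Relative modular categories are the algebraic input for the $3$-manifold invariants of Costantino, Geer and Patureau-Mirand \cite{CGP} and for De Renzi's extension of these invariants to topological quantum field theories \cite{DR}. The standard examples are categories of weight modules over restricted unrolled quantum groups. Simple Lie algebras were treated in \cite{DGP} and $\mathfrak{sl}(m \vert n)$, $m \neq n$, in \cite{AGP}. Porter and Young recently added the family $\ospn$ \cite{PY}.

The proof in \cite{PY}, which is the only one we know of, develops the method of \cite{DGP,AGP} and has three largely independent parts. Generic semisimplicity is obtained from simplicity criteria for Verma and Kac modules, followed by a dimension count in an auxiliary finite-dimensional algebra. Unimodularity is obtained by checking, one generator at a time, that certain products of root vectors yield invariant vectors. Modularity is obtained from the handle slide property and a classification of transparent morphisms. That classification uses a simple projective module of degree zero, and this is where the hypothesis $r \nmid n$ enters. The general criterion of \cite{GPR} does not shorten the argument, since pre-modularity, unimodularity and a description of the transparent objects are among its hypotheses.

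In this paper we deduce all three parts from supercharacters.

\begin{MainThm}
Let $n \geq 1$, let $r \geq 3$ be odd and put $q = e^{2 \pi \sqrt{-1}/r}$. The category $\cat$ of weight $\UH$-modules is relative modular, with relative modularity parameter $\zeta = r^{n+1}$.
\end{MainThm}

The main tool is the projective module $P(\nu)$ induced from a weight $\nu$ of the Cartan part. The supercharacter of $P(0)$ is the square of an explicit product $\chi$ over the positive roots. The proof, given in Section \ref{sec:proof}, has the following steps.
\begin{itemize}
\item Theorem \ref{thm:genSS}: A meridian colored by $P(0)$ acts on a simple module of highest weight $\lambda$ by $\chi(\lambda)^2$. If this scalar is non-zero, the module is projective. Generic semisimplicity follows.
\item Proposition \ref{prop:orth}: The average of the supercharacter of a projective module against $\chi^{-2}$ counts its one-dimensional quotients. It is enough to check this on the modules $P(\nu)$, where it is character orthogonality for $(\Z/r\Z)^{n+1}$.
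\item Corollary \ref{cor:unimod}: The average is compatible with duality. Unimodularity follows.
\item Theorem \ref{thm:main}: The same average computes the modified trace of an endomorphism encircled by a Kirby color. Modularity follows.
\end{itemize}
Kac modules, typicality, computations with root vectors, handle slides and transparent morphisms are not used. The free realization, twists and modified dimensions that we obtain are those of \cite{PY}, and our critical set is the smallest possible.

We rely on three published inputs, each of which is also needed in \cite{PY}: the Poincar\'e--Birkhoff--Witt (PBW) theorem, the quasi-$R$-matrix, and the existence of a modified trace on a unimodular category \cite{GKP}. We take the first two from the theory of Nichols algebras \cite{Ang,AY}, where they are available directly at roots of unity, instead of truncating the $h$-adic formulae of \cite{Yam}. When $r=3$ and $n \geq 2$, we include in the presentation one relation which is part of the PBW theorem but is not listed in \cite{PY}. Remark \ref{rem:three} shows that no case of their theorem is lost by doing so.

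Several of the ideas have precedents. The evaluation of an open Hopf link on a highest-weight vector is standard; see \cite[Prop. 2.2]{GP10} and \cite[Lem. 3.22]{PY}. A non-zero open Hopf link is used in \cite[Cor. 3.24]{PY} to prove projectivity of one particular module, once generic semisimplicity is known. We apply that argument with $P(0)$ in order to prove generic semisimplicity itself. For doubles of Nichols algebras, simplicity and projectivity of Verma modules were studied by other means in \cite{HY,Vay}. Proposition \ref{prop:orth} is modeled on Brauer's orthogonality relations for projective characters of finite groups \cite[\S 18.1]{Ser}. Relations between characters, Hopf links and modified traces appear in \cite{GR} for finite categories which are already assumed to be factorizable.

\section{Background on relative modular categories}
\label{sec:background}

\subsection{Ribbon categories and modified traces}

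In this section $\cat$ is a $\C$-linear abelian pivotal category with simple unit $\unit$. We assume that objects have finite length, that morphism spaces are finite-dimensional and that there are enough projectives. Every projective object is then a direct sum of projective covers of simple objects. Projectives are closed under retracts, duals and tensor product with arbitrary objects \cite[Prop. 4.2.12 and 6.1.3]{EGNO}.

Let $\tcoev_W : \unit \to W \otimes W^{\vee}$ and $\ev_W : W \otimes W^{\vee} \to \unit$ be the duality morphisms. The partial trace of $f \in \End(V \otimes W)$ is
\[
\ptr_W(f) = (\id_V \otimes \ev_W)(f \otimes \id_{W^{\vee}})(\id_V \otimes \tcoev_W) \in \End(V).
\]
If $\cat$ has a braiding $c$, define the \emph{twist} and the \emph{open Hopf link} by
\[
\theta_V = \ptr_V(c_{V,V}) \in \End(V),
\qquad
S'(W,V) = \ptr_W(c_{W,V}\, c_{V,W}) \in \End(V).
\]
The twist is a natural automorphism of the identity functor and satisfies
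\begin{equation}
\label{eq:balance}
\theta_{V \otimes W} = c_{W,V}\, c_{V,W}\, (\theta_V \otimes \theta_W).
\end{equation}
The category is \emph{ribbon} if $\theta_{V^{\vee}} = \theta_V^{\vee}$ for all $V$.

A \emph{modified trace} is a family of linear maps $\mt_Q : \End(Q) \to \C$, one for each projective $Q$, such that $\mt_Q(fg) = \mt_{Q'}(gf)$ for $f : Q' \to Q$ and $g: Q \to Q'$, and $\mt_{Q \otimes W} = \mt_Q \circ \ptr_W$ for $W \in \cat$. Put $\qd(Q) = \mt_Q(\id_Q)$. Call $\cat$ \emph{unimodular} if the projective cover of $\unit$ has socle $\unit$.

\begin{Thm}[{\cite[\S 5]{GKP}}]
\label{thm:GKP}
If $\cat$ is unimodular, then it has a non-zero modified trace, unique up to a scalar. For every projective $Q$, the bilinear form $(f,g) \mapsto \mt_Q(fg)$ on $\End(Q)$ is nondegenerate.
\end{Thm}

\subsection{Relative modular categories}

Let $\Gr$ and $\FR$ be abelian groups. Let $\SSS \subset \Gr$ be \emph{symmetric} and \emph{small}, meaning that $\SSS = -\SSS$ and that finitely many translates of $\SSS$ never cover $\Gr$. Elements of $\Gr \setminus \SSS$ are called \emph{generic}. The next definition is that of \cite{DR} and \cite[\S 1.2]{PY}, with the skein relation written as a formula.

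\begin{Def}
\label{def:relMod}
A ribbon category $\cat$ is a \emph{modular $\Gr$-category relative to $(\FR,\SSS)$} if it is equipped with the following data.
\begin{enumerate}
\item A decomposition $\cat = \bigoplus_{g \in \Gr} \cat_g$ with $\unit \in \cat_0$, $\cat_g^{\vee} \subset \cat_{-g}$ and $\cat_g \otimes \cat_h \subset \cat_{g+h}$.
\item A \emph{free realization}: a monoidal functor $\sigma : \FR \to \cat_0$ with $\sigma(0) = \unit$ and $\theta_{\sigma(z)} = \id$, through which $\FR$ acts freely on isomorphism classes of simple objects.
\item A bicharacter $\psi : \Gr \times \FR \to \C^{\times}$ with $c_{\sigma(z),V}\, c_{V,\sigma(z)} = \psi(g,z) \id$ for all $V \in \cat_g$.
\item For each generic $g$, a finite set $\Theta(g) = \{V_i\}_{i \in I_g}$ such that $\cat_g$ is semisimple and the objects $V_i \otimes \sigma(z)$, $(i,z) \in I_g \times \FR$, list its simple objects without repetition.
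\item A non-zero modified trace and a scalar $\zeta \in \C^{\times}$ such that, for all generic $g,h$ and all $i,j \in I_g$,
\begin{equation}
\label{eq:mod}
\qd(V_i) \sum_{V \in \Theta(h)} \qd(V)\, S'(V, V_i \otimes V_j^{\vee})
=
\begin{cases}
\zeta \cdot \tcoev_{V_i} \circ \ev_{V_i} & \text{if } i = j, \\
0 & \text{if } i \neq j.
\end{cases}
\end{equation}
\end{enumerate}
\end{Def}

\section{The unrolled quantum group of $\ospn$}
\label{sec:qGroup}

Fix $n \geq 1$ and an odd integer $r \geq 3$. For $x \in \C$, put $q^x = e^{2 \pi \sqrt{-1}x/r}$ and $\{x\} = q^x - q^{-x}$. We write $\bar v \in \Ztwo$ for the parity of a homogeneous vector $v$.

\subsection{The root system}

The space of weights $\Cart^{\vee}$ has a basis $\delta_0, \dots, \delta_n$, in which the form $\langle -,- \rangle$ has matrix $\operatorname{diag}(-1,1,\dots,1)$. The even and odd positive roots are
\[
\Delta^+_{\bar 0} = \{\delta_i \pm \delta_j \mid 1 \leq i < j \leq n\} \cup \{2 \delta_i \mid 1 \leq i \leq n\},
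\qquad
\Delta^+_{\bar 1} = \{\delta_0 \pm \delta_i \mid 1 \leq i \leq n\},
\]
and $\Delta^+$ is their union. The simple roots $\alpha_i = \delta_i - \delta_{i+1}$, $0 \leq i < n$, and $\alpha_n = 2 \delta_n$ form a basis of the root lattice $\Lambda_R$, on which the form is integral. Put
\[
\varpi = (r-1) \sum_{\alpha \in \Delta^+_{\bar 0}} \alpha + \sum_{\alpha \in \Delta^+_{\bar 1}} \alpha
= 2n \delta_0 + 2(r-1) \sum_{i=1}^n (n-i+1) \delta_i \in \Lambda_R.
\]

\begin{Lem}
\label{lem:lattice}
\begin{enumerate}
\item The characters $\kappa \mapsto q^{-2 \langle \kappa, \nu \rangle}$ of $\Lambda_R / r \Lambda_R$, indexed by $\nu \in \Lambda_R / r \Lambda_R$, are pairwise distinct.
\item We have $\langle \varpi, \alpha_i \rangle \equiv - \langle \alpha_i, \alpha_i \rangle \pmod r$ for $0 \leq i \leq n$.
\end{enumerate}
\end{Lem}

\begin{proof}
The matrix expressing the $\alpha_i$ in terms of the $\delta_i$ has determinant $2$, so $\det (\langle \alpha_i, \alpha_j \rangle) = -4$. Since $r$ is odd, (1) follows. For (2), we have $\langle \varpi, \alpha_0 \rangle = -2rn$, $\langle \alpha_0, \alpha_0 \rangle = 0$ and $\langle \varpi, \alpha_i \rangle = (r-1) \langle \alpha_i, \alpha_i \rangle$ for $i \geq 1$.
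\end{proof}

\subsection{The quantum group and its weight modules}

Put $d_0 = -1$, $d_n = 2$ and $d_i = 1$ for $0 < i < n$. Put $q_i = q^{d_i}$ and $a_{ij} = \langle \alpha_i, \alpha_j \rangle / d_i$. Grade the free algebra on $E_0, \dots, E_n$ by giving $E_i$ the weight $\alpha_i$, and write $[x,y]_q = xy - q^{-\langle \mu, \nu \rangle} yx$ for $x,y$ of weights $\mu,\nu$. Up to non-zero scalars, the even root vectors of \cite[Def. 2.4]{PY} are $E_{\alpha_i} = E_i$ and, for $1 \leq i < n$ and $i < j < n$,
\begin{align*}
E_{\delta_i - \delta_{j+1}} &= [E_{\delta_i - \delta_j}, E_j]_q, &
E_{\delta_i + \delta_n} &= [E_{\delta_i - \delta_n}, E_n]_q, \\
E_{\delta_i + \delta_j} &= [E_{\delta_i + \delta_{j+1}}, E_j]_q, &
E_{2 \delta_i} &= [E_{\delta_i - \delta_n}, E_{\delta_i + \delta_n}]_q.
\end{align*}
Let $\mathcal{J}$ be the ideal generated by
\[
E_0^2,
\qquad
E_{\alpha}^r \quad (\alpha \in \Delta^+_{\bar 0}),
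\qquad
\sum_{t=0}^{1-a_{ij}} (-1)^t \begin{bmatrix} 1-a_{ij} \\ t \end{bmatrix}_{q_i} E_i^{1-a_{ij}-t} E_j E_i^t \quad (0 \neq i \neq j)
\]
and, only when $r = 3$ and $n \geq 2$, by
\begin{equation}
\label{eq:extra}
[[[[E_{n-2},E_{n-1}]_q,E_n]_q,E_{n-1}]_q,E_{n-1}]_q.
\end{equation}
Let $\omega$ be the antilinear anti-isomorphism onto the free algebra on $F_0, \dots, F_n$ with $\omega(E_i) = F_i$.

\begin{Def}
The superalgebra $\UH$ has generators $H_i, K_i^{\pm 1}, E_i, F_i$, $0 \leq i \leq n$, of which only $E_0$ and $F_0$ are odd. The $H_i$ and $K_j^{\pm 1}$ all commute, $K_i K_i^{-1} = 1$, the ideals $\mathcal{J}$ and $\omega(\mathcal{J})$ are set to zero, and
\begin{gather*}
[H_i,E_j] = a_{ij} E_j, \qquad [H_i,F_j] = -a_{ij} F_j, \qquad
[E_i,F_j] = \delta_{ij} \frac{K_i - K_i^{-1}}{q_i - q_i^{-1}}, \\
K_i E_j K_i^{-1} = q_i^{a_{ij}} E_j, \qquad K_i F_j K_i^{-1} = q_i^{-a_{ij}} F_j,
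\end{gather*}
where $[-,-]$ is the supercommutator.
\end{Def}

This is a Hopf superalgebra in which $H_i$ is primitive, $K_i$ is group-like and
\[
\Delta(E_i) = E_i \otimes 1 + K_i \otimes E_i, \qquad \Delta(F_i) = F_i \otimes K_i^{-1} + 1 \otimes F_i.
\]
A \emph{weight module} is a finite-dimensional supermodule $V = \bigoplus_{\lambda \in \Cart^{\vee}} V[\lambda]$ such that $H_i$ and $K_i$ act on $V[\lambda]$ by $\langle \lambda, \alpha_i \rangle / d_i$ and $q^{\langle \lambda, \alpha_i \rangle}$. From now on, $\cat$ denotes the category of weight modules and even module maps. Sorting weights by their class in $\Gr = \Cart^{\vee} / \Lambda_R$ gives a grading as in Definition \ref{def:relMod}(1).

Let $K_{\varpi}$ be the monomial in the $K_i$ which acts on $V[\lambda]$ by $q^{\langle \lambda, \varpi \rangle}$. The square of the antipode multiplies $E_i$ and $F_i$ by $q^{-\langle \alpha_i, \alpha_i \rangle}$ and $q^{\langle \alpha_i, \alpha_i \rangle}$, so it is conjugation by $K_{\varpi}$ by Lemma \ref{lem:lattice}(2). Hence $\cat$ is pivotal, with
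\begin{equation}
\label{eq:pivot}
\tcoev_V(1) = \sum_k v_k \otimes v_k^{\vee},
\qquad
\ev_V(v \otimes \xi) = (-1)^{\bar v \bar \xi}\, \xi(K_{\varpi} v),
\end{equation}
where $\{v_k\}$ is a homogeneous basis of $V$.

\begin{Rem}
\label{rem:three}
For $r \geq 5$, and for $n = 1$, this is exactly the presentation of \cite{PY}. The element \eqref{eq:extra} is not listed there, but the PBW theorem used throughout that paper requires it to vanish. It cannot be omitted from $\mathcal{J}$. For example, let $(r,n) = (3,2)$. In weight $\alpha_0 + 3 \alpha_1 + \alpha_2$ there are $14$ words not containing $E_1^3$. Commutation of $E_0$ with $E_2$ imposes two conditions on them and the remaining Serre relations at most four, whereas there are only $7$ PBW monomials.

Imposing \eqref{eq:extra} loses nothing. Let $\cat' \supset \cat$ be the category defined without it, and suppose that $\cat'$ is generically semisimple, as the theorem of \cite{PY} requires. Simple modules are determined by their highest weight and parity, so they all lie in $\cat$. Given $W \in \cat'_g$, choose $0 \neq V \in \cat$ such that $W \otimes V$ has generic degree. Then $W \otimes V \in \cat$, and so the submodule $W$ of $W \otimes V \otimes V^{\vee}$ lies in $\cat$. Thus $\cat' = \cat$.
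\end{Rem}

\subsection{PBW bases and the braiding}

We recall two published results and translate them into our conventions. Put $p_0 = 1$, $p_i = 0$ for $i \geq 1$, and $\bq_{ij} = (-1)^{p_i p_j} q^{\langle \alpha_i, \alpha_j \rangle}$. The brackets $[-,-]_q$ used above are braided commutators for the diagonal braiding $(\bq_{ij}^{-1})$, and the $E_{\alpha}$ are its Lyndon root vectors.

\begin{Thm}[{\cite[Thm. 3.1]{Ang}; see \cite{AAY} and \cite[\S\S 5.1, 5.3]{AA} for this type}]
\label{thm:PBW}
The ideal $\mathcal{J}$ is the defining ideal of the Nichols algebra of $(\bq_{ij}^{-1})$. The quotient by $\mathcal{J}$ has a homogeneous basis indexed by tuples $(k_{\alpha})_{\alpha \in \Delta^+}$, with $0 \leq k_{\alpha} < r$ for even $\alpha$ and $0 \leq k_{\alpha} < 2$ for odd $\alpha$. The basis vector indexed by $(k_{\alpha})$ has weight $\sum k_{\alpha} \alpha$, and hence parity $\sum_{\alpha \in \Delta^+_{\bar 1}} k_{\alpha}$.
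\end{Thm}

A braiding and its inverse have the same Nichols ideal, because their quantum symmetrizers differ by an invertible factor. So $\mathcal{J}$ is also the Nichols ideal of $(\bq_{ij})$, and in particular it is stable under complex conjugation.

Let $\uu$ be the quantum double of this Nichols algebra \cite{Hec}, \cite[\S 2.4]{AY}. It is the ordinary Hopf algebra generated by commuting invertible group-like elements $\bK_i, \bL_i$ and by elements $\bE_i, \bF_i$ subject to $\mathcal{J}$ and $\omega(\mathcal{J})$. Conjugation by $\bK_i$ or by $\bL_i^{-1}$ multiplies $\bE_j$ by $\bq_{ij}$ and $\bF_j$ by $\bq_{ij}^{-1}$, and
\begin{gather*}
\bE_i \bF_j - \bF_j \bE_i = \delta_{ij} (\bK_i - \bL_i), \\
\Delta(\bE_i) = \bE_i \otimes 1 + \bK_i \otimes \bE_i, \qquad
\Delta(\bF_i) = \bF_i \otimes \bL_i + 1 \otimes \bF_i.
\end{gather*}
Let $\uu^+$, $\uu^-$ and $\uu^0$ be the subalgebras generated by the $\bE_i$, the $\bF_i$ and the group-like generators. For $\gamma \in \Lambda_R$, let $\bK_{\gamma}$ and $\bL_{\gamma}$ be the corresponding monomials.

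\begin{Thm}[{\cite[\S 2.4, Lem. 3.3 and 3.5]{AY}}]
\label{thm:double}
Multiplication $\uu^- \otimes \uu^+ \otimes \uu^0 \to \uu$ is bijective. There is an element $C = \sum_{\gamma} C_{\gamma}$, with $C_{\gamma} \in \uu^+[\gamma] \otimes \uu^-[-\gamma]$ and $C_0 = 1 \otimes 1$, such that
\begin{align*}
\Delta^{\mathrm{op}}(\bE_i)\, C &= C\, (\bE_i \otimes \bL_i + 1 \otimes \bE_i), &
(\Delta \otimes \id) C &= \textstyle\sum_{\gamma} C^{13} C_{\gamma}^{23} (\bK_{\gamma} \otimes 1 \otimes 1), \\
\Delta^{\mathrm{op}}(\bF_i)\, C &= C\, (\bF_i \otimes 1 + \bK_i \otimes \bF_i), &
(\id \otimes \Delta) C &= \textstyle\sum_{\gamma} C^{13} C_{\gamma}^{12} (1 \otimes 1 \otimes \bL_{\gamma}).
\end{align*}
\end{Thm}

Let $\varsigma$ be the parity operator $v \mapsto (-1)^{\bar v} v$. Comparing relations and coproducts shows that the substitution
\[
\bE_i = E_i, \qquad \bF_i = (q_i - q_i^{-1}) F_i \varsigma^{p_i}, \qquad \bK_i = \bL_i^{-1} = K_i \varsigma^{p_i}
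\]
identifies $\cat$, as a monoidal category, with the category of finite-dimensional $\Cart^{\vee} \times \Ztwo$-graded $\uu$-modules on which $\bK_i$ and $\bL_i^{-1}$ act in degree $(\lambda, \bar p)$ by $(-1)^{p_i \bar p} q^{\langle \lambda, \alpha_i \rangle}$.

\begin{Cor}
\label{cor:braid}
Write $C = 1 \otimes 1 + \sum_a e_a \otimes f_a$, where $e_a \in \uu^+$ and $f_a \in \uu^-$ have opposite non-zero weights. The formula
\begin{equation}
\label{eq:braid}
c_{V,W}(v \otimes w) = (-1)^{\bar v \bar w} q^{-\langle \lambda, \mu \rangle} \Big( w \otimes v + \sum_a f_a w \otimes e_a v \Big),
\qquad v \in V[\lambda], \; w \in W[\mu],
\end{equation}
defines a braiding on $\cat$.
\end{Cor}

\begin{proof}
Let $\mathcal{H}$ multiply $v \otimes w$ by $(-1)^{\bar v \bar w} q^{-\langle \lambda, \mu \rangle}$. Conjugation by $\mathcal{H}$ sends $\bE_i \otimes 1$ to $\bE_i \otimes \bL_i$ and $\bF_i \otimes 1$ to $\bF_i \otimes \bK_i$, and likewise with the factors exchanged. Since $\bK_i \bL_i$ acts as the identity, the four identities of Theorem \ref{thm:double} say that $\mathcal{R} = C \mathcal{H}$ satisfies
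\[
\Delta^{\mathrm{op}}(x) \mathcal{R} = \mathcal{R} \Delta(x),
\qquad
(\Delta \otimes \id) \mathcal{R} = \mathcal{R}^{13} \mathcal{R}^{23},
\qquad
(\id \otimes \Delta) \mathcal{R} = \mathcal{R}^{13} \mathcal{R}^{12}.
\]
It is invertible because $C$ is unipotent. Formula \eqref{eq:braid} is $\mathcal{R}$ followed by the flip.
\end{proof}

\section{The relative modular structure on weight modules}
\label{sec:proof}

\subsection{Induced modules and supercharacters}

Let $\C_{\lambda}$ be an even line of weight $\lambda \in \Cart^{\vee}$. Define objects of $\cat$ by
\[
M(\lambda) = \uu \otimes_{\uu^+ \uu^0} \C_{\lambda} \simeq \uu^- \otimes \C_{\lambda},
\qquad
P(\lambda) = \uu \otimes_{\uu^0} \C_{\lambda} \simeq \uu^- \otimes \uu^+ \otimes \C_{\lambda},
\]
where in the first case the $E_i$ act on $\C_{\lambda}$ by zero. We have
\begin{equation}
\label{eq:homP}
\Hom(P(\lambda),V) \simeq V[\lambda]_{\bar 0}.
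\end{equation}
Hence $P(\lambda)$ and its parity shift are projective, and $\cat$ satisfies the assumptions of Section \ref{sec:background}.

A \emph{highest-weight module} is a module generated by a non-zero homogeneous weight vector which is killed by all $E_i$. That vector spans its weight space, so every endomorphism of the module is a scalar. As usual, $M(\lambda)$ has a unique simple quotient, and simple objects of $\cat$ are classified by the weight and parity of a highest-weight vector.

Put $\FR = r \Lambda_R \times \Ztwo$. For $z = (\lambda_z, \bar z) \in \FR$, let $\sigma(z) \in \cat_0$ be the line of weight $\lambda_z$ and parity $\bar z$ on which all $E_i$ and $F_i$ act by zero. Then $\sigma$ is a monoidal functor. Tensoring with $\sigma(z)$ translates the highest weight and parity of a simple module by $z$. So $\FR$ acts freely on the simple objects of each $\cat_g$, with $r^{n+1}$ orbits. By \eqref{eq:braid}, Definition \ref{def:relMod}(3) holds with $\psi([\lambda],z) = q^{-2 \langle \lambda, \lambda_z \rangle}$.

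For $\mu \in \Cart^{\vee}$, write $\hat \mu = \mu - \frac{\varpi}{2}$. Given $W \in \cat$ and $f \in \End(W)$, put
\[
s_{\mu}(f) = \sum_{\nu \in \Cart^{\vee}} q^{-2 \langle \hat \mu, \nu \rangle} \str \big( f \vert_{W[\nu]} \big),
\qquad
s_{\mu}(W) = s_{\mu}(\id_W),
\]
where $\str$ is the supertrace. Thus $s_{\mu}(W)$ is a value of the supercharacter of $W$. It is additive and multiplicative in $W$, and $s_{\mu}(W^{\vee}) = s_{\varpi - \mu}(W)$. The number
\[
\varepsilon_h(z) := s_{\mu}(\sigma(z)) = (-1)^{\bar z} q^{-2 \langle \mu, \lambda_z \rangle}
\]
depends on $\mu$ only through $h = [\mu] \in \Gr$. Finally, define an entire function on $\Cart^{\vee}$ by
\[
\chi(\mu) = \prod_{\alpha \in \Delta^+_{\bar 0}} \frac{\{ r \langle \hat \mu, \alpha \rangle \}}{\{ \langle \hat \mu, \alpha \rangle \}} \prod_{\alpha \in \Delta^+_{\bar 1}} \{ \langle \hat \mu, \alpha \rangle \}.
\]
Since $\vert \Delta^+_{\bar 1} \vert = 2n$ is even, $\chi(\varpi - \mu) = \chi(\mu)$.

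\begin{Lem}
\label{lem:char}
We have $s_{\mu}(M(\lambda)) = q^{-2 \langle \hat \mu, \hat \lambda \rangle} \chi(\mu)$ and $s_{\mu}(P(\lambda)) = q^{-2 \langle \hat \mu, \lambda \rangle} \chi(\mu)^2$.
\end{Lem}

\begin{proof}
By Theorem \ref{thm:PBW}, the value of $s_{\mu}$ on the graded space $\uu^{\pm}$ is a product over $\Delta^+$. With $x = \langle \hat \mu, \alpha \rangle$, an even root $\alpha$ contributes $\sum_{k=0}^{r-1} q^{\mp 2kx} = q^{\mp (r-1)x} \{rx\} / \{x\}$, and an odd root contributes $1 - q^{\mp 2x} = \pm q^{\mp x} \{x\}$. Hence $s_{\mu}(\uu^{\pm}) = q^{\mp \langle \hat \mu, \varpi \rangle} \chi(\mu)$. Both formulae follow, since $s_{\mu}(\C_{\lambda}) = q^{-2 \langle \hat \mu, \lambda \rangle}$.
\end{proof}

\begin{Lem}[{\emph{Cf.} \cite[Prop. 2.2]{GP10}}]
\label{lem:hopf}
Let $V$ be a highest-weight module of highest weight $\lambda$. Then $\theta_V = q^{\langle \varpi - \lambda, \lambda \rangle} \id_V$ and, for all $W \in \cat$ and $f \in \End(W)$,
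\[
\ptr_W \big( (\id_V \otimes f)\, c_{W,V}\, c_{V,W} \big) = s_{\lambda}(f) \id_V.
\]
In particular, $S'(W,V) = s_{\lambda}(W) \id_V$.
\end{Lem}

\begin{proof}
Let $v \in V$ be the highest-weight vector and let $w \in W[\nu]$ be homogeneous. Since $e_a v = 0$, formula \eqref{eq:braid} gives $c_{V,W}(v \otimes w) = (-1)^{\bar v \bar w} q^{-\langle \lambda, \nu \rangle} w \otimes v$. Taking $W = V$ and using \eqref{eq:pivot}, we get $\theta_V v = q^{-\langle \lambda, \lambda \rangle + \langle \varpi, \lambda \rangle} v$. A second use of \eqref{eq:braid} gives
\[
(\id_V \otimes f)\, c_{W,V}\, c_{V,W} (v \otimes w) = q^{-2 \langle \lambda, \nu \rangle} \Big( v \otimes f(w) + \sum_a f_a v \otimes f(e_a w) \Big).
\]
The vectors $f(e_a w)$ have weight different from $\nu$, so they do not contribute to the partial trace. By \eqref{eq:pivot}, the partial trace therefore multiplies $v$ by $\sum_{\nu} q^{\langle \varpi - 2 \lambda, \nu \rangle} \str(f \vert_{W[\nu]}) = s_{\lambda}(f)$.
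\end{proof}

Since $\langle \varpi - \lambda_z, \lambda_z \rangle \in r \Z$, we have $\theta_{\sigma(z)} = \id$. So $\sigma$ is a free realization.

\subsection{Generic semisimplicity}

Define
\[
\SSS = \{ [\lambda] \in \Gr \mid 2 \langle \lambda, \alpha \rangle \in \Z \text{ for some } \alpha \in \Delta^+ \}.
\]
This set is symmetric. It is small because the preimage in $\Cart^{\vee}$ of finitely many translates of $\SSS$ is a countable union of affine hyperplanes. Call a weight $\lambda$ generic if $[\lambda] \notin \SSS$. Generic weights are dense, and $\chi$ does not vanish at any of them. For $g \in \Gr$, let $I_g \subset \Cart^{\vee}$ be any set of representatives modulo $r \Lambda_R$ of the weights in the class $g$.

\begin{Thm}
\label{thm:genSS}
If $\chi(\lambda) \neq 0$, then $M(\lambda)$ is simple and projective. Definition \ref{def:relMod}(4) holds with $\Theta(g) = \{ M(\mu) \mid \mu \in I_g \}$.
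\end{Thm}

\begin{proof}
Let $L$ be the simple quotient of $M(\lambda)$. By Lemmas \ref{lem:char} and \ref{lem:hopf}, $S'(P(0),L) = \chi(\lambda)^2 \id_L$. This isomorphism factors through the projective module $L \otimes P(0) \otimes P(0)^{\vee}$, so $L$ is projective. The surjection $M(\lambda) \to L$ therefore splits. As $\End(M(\lambda)) = \C$, it is an isomorphism.

If $g$ is generic, it follows that the modules $M(\mu) \otimes \sigma(z)$, $(\mu,z) \in I_g \times \FR$, list the simple objects of $\cat_g$ without repetition. They are all projective, so $\cat_g$ is semisimple.
\end{proof}

\subsection{Ribbon structure}

The reduction to generic degrees in the next proof is due to Geer and Patureau-Mirand \cite[Thm. 9]{GP18}.

\begin{Prop}
\label{prop:ribbon}
The category $\cat$ is ribbon.
\end{Prop}

\begin{proof}
Define a natural automorphism $\theta'$ by $(\theta'_V)^{\vee} = \theta_{V^{\vee}}$. Dualizing \eqref{eq:balance} shows that $\theta'$ also satisfies \eqref{eq:balance}. We must prove $\theta' = \theta$.

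For generic $\lambda$, the simple module $M(\lambda)$ has an even lowest-weight vector of weight $\lambda - \varpi$, so $M(\lambda)^{\vee} \simeq M(\varpi - \lambda)$. The scalar $q^{\langle \varpi - \lambda, \lambda \rangle}$ is unchanged by $\lambda \mapsto \varpi - \lambda$. The same holds for parity shifts, so $\theta' = \theta$ in every generic degree. Given $W \in \cat_g$, choose $h$ such that $h$ and $h + g$ are generic, and let $0 \neq V \in \cat_h$. Then \eqref{eq:balance} gives $\theta_V \otimes \theta'_W = \theta_V \otimes \theta_W$, whence $\theta'_W = \theta_W$.
\end{proof}

\subsection{An orthogonality relation}

For $f \in \End(Q)$, let $f^*$ denote precomposition with $f$. We write $\Tr$ for the ordinary trace of a linear map.

\begin{Prop}
\label{prop:orth}
Let $h \in \Gr$ be generic, $Q \in \cat_0$ projective and $f \in \End(Q)$. Then
\begin{equation}
\label{eq:orth}
\frac{1}{r^{n+1}} \sum_{\mu \in I_h} \frac{s_{\mu}(f)}{\chi(\mu)^2}
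=
\sum_{z \in \FR} \varepsilon_h(z) \Tr \big( f^* \mid \Hom(Q,\sigma(z)) \big).
\end{equation}
\end{Prop}

\begin{proof}
Both sides are additive over the generalized eigenspaces of $f$, which are projective submodules of $Q$. Both are linear in $f$ and vanish when $f$ is nilpotent. We may therefore assume that $f = \id_Q$.

Let $\mathcal{K}$ be the complex vector space generated by isomorphism classes $[Q]$ of projective objects of $\cat_0$, subject to
\[
[Q \oplus Q'] = [Q] + [Q'], \qquad [Q \otimes \sigma(z)] = \varepsilon_h(z) [Q].
\]
Each $s_{\mu}$, $\mu \in I_h$, defines a linear function on $\mathcal{K}$. So does the right-hand side of \eqref{eq:orth}, because $\varepsilon_h$ is a character of $\FR$. The space $\mathcal{K}$ is spanned by projective covers of simple objects, one from each $\FR$-orbit. Hence $\dim \mathcal{K} \leq r^{n+1}$.

Let $J \subset \Lambda_R$ be a set of representatives of $\Lambda_R / r \Lambda_R$ which contains $0$. For $\nu \in J$, Lemma \ref{lem:char} gives
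\[
\frac{s_{\mu}(P(\nu))}{\chi(\mu)^2} = q^{-2 \langle \hat \mu, \nu \rangle}.
\]
Identify $I_h$ with $\Lambda_R / r \Lambda_R$ by choosing a base point. By Lemma \ref{lem:lattice}(1), these functions of $\mu \in I_h$ are non-zero multiples of distinct characters. The $r^{n+1}$ classes $[P(\nu)]$, $\nu \in J$, are therefore linearly independent, and so form a basis of $\mathcal{K}$.

It remains to take $Q = P(\nu)$ with $\nu \in J$. Both sides of \eqref{eq:orth} then equal $1$ if $\nu = 0$ and vanish otherwise: the left by orthogonality of characters, and the right by \eqref{eq:homP}.
\end{proof}

\subsection{Modified traces}

\begin{Cor}
\label{cor:unimod}
The projective cover $Q$ of $\unit$ has socle $\unit$; that is, $\cat$ is unimodular.
\end{Cor}

\begin{proof}
Let $h$ be generic. The substitution $\mu \mapsto \varpi - \mu$ turns the left-hand side of \eqref{eq:orth} for $(h, \id_{Q^{\vee}})$ into the left-hand side for $(-h, \id_Q)$. Hence
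\[
\sum_{z \in \FR} \varepsilon_h(z) \dim \Hom(Q^{\vee}, \sigma(z))
=
\sum_{z \in \FR} \varepsilon_{-h}(z) \dim \Hom(Q, \sigma(z)) = 1.
\]
The indecomposable projective $Q^{\vee}$ has a simple head. By the equality above, this head is some $\sigma(z)$, and $(-1)^{\bar z} q^{-2 \langle \mu, \lambda_z \rangle} = 1$ for all generic $\mu$. By continuity this holds for all $\mu$, so $z = 0$. The socle of $Q$ is dual to the head of $Q^{\vee}$, and so is $\unit$.
\end{proof}

Let $\mt$ be a modified trace on $\cat$ as in Theorem \ref{thm:GKP}.

\begin{Lem}
\label{lem:trace}
The trace $\mt$ can be rescaled so that $\qd(M(\lambda)) \chi(\lambda) = 1$ whenever $M(\lambda)$ is projective. Then, for $\mu$ generic, $Q$ projective and $f \in \End(Q)$,
\begin{equation}
\label{eq:trace}
\mt_Q \big( f \circ S'(M(\mu),Q) \big) = \frac{s_{\mu}(f)}{\chi(\mu)}.
\end{equation}
\end{Lem}

\begin{proof}
Put $M = M(\mu)$. The axioms of a modified trace, naturality of $c$ and Lemma \ref{lem:hopf} give
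\begin{align*}
\mt_Q \big( f \circ S'(M,Q) \big)
&= \mt_{Q \otimes M} \big( (f \otimes \id_M)\, c_{M,Q}\, c_{Q,M} \big) \\
&= \mt_{M \otimes Q} \big( (\id_M \otimes f)\, c_{Q,M}\, c_{M,Q} \big)
= \qd(M)\, s_{\mu}(f).
\end{align*}
For $Q = M(\lambda)$ and $f = \id_Q$, this reads $\qd(M(\lambda))\, s_{\lambda}(M(\mu)) = \qd(M(\mu))\, s_{\mu}(M(\lambda))$. By Lemma \ref{lem:char}, $\qd(M(\lambda)) \chi(\lambda) = \qd(M(\mu)) \chi(\mu)$. This common value is non-zero, since $\chi(\mu) \neq 0$ and $\mt$ is nondegenerate on $\End(M) = \C$. Rescale $\mt$ to make it $1$.
\end{proof}

The formula $\qd(M(\lambda)) = \chi(\lambda)^{-1}$ is the normalization of \cite[Cor. 3.23]{PY}.

\begin{Rem}
The critical set $\SSS$ cannot be made smaller. Suppose that $2 \langle \lambda, \alpha \rangle \in \Z$ for some $\alpha \in \Delta^+$. Adding multiples of a suitable $2 \delta_i \in \Lambda_R$ to $\lambda$, we can give the integer $2 \langle \hat \lambda, \alpha \rangle$ any residue modulo $r$. Choose residue $1$ if $\alpha$ is even and $0$ if $\alpha$ is odd. Then $\chi(\lambda) = 0$, so $M(\lambda)$ is not projective by Lemma \ref{lem:trace}, and $\cat_{[\lambda]}$ is not semisimple.
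\end{Rem}

\subsection{Relative modularity}

\begin{Thm}
\label{thm:main}
For all $n \geq 1$ and all odd $r \geq 3$, the category $\cat$ is a modular $\Gr$-category relative to $(\FR,\SSS)$, with $\zeta = r^{n+1}$.
\end{Thm}

\begin{proof}
Only \eqref{eq:mod} is left to prove. Let $g$ and $h$ be generic and let $V_i, V_j \in \Theta(g)$. The module $Q = V_i \otimes V_j^{\vee} \in \cat_0$ is projective. Put
\[
\Phi = \sum_{\mu \in I_h} \qd(M(\mu))\, S'(M(\mu),Q) \in \End(Q).
\]
For every $f \in \End(Q)$, Lemma \ref{lem:trace} and Proposition \ref{prop:orth} give
\begin{equation}
\label{eq:final}
\mt_Q(f \Phi)
= \sum_{\mu \in I_h} \frac{s_{\mu}(f)}{\chi(\mu)^2}
= r^{n+1} \sum_{z \in \FR} \varepsilon_h(z) \Tr \big( f^* \mid \Hom(Q,\sigma(z)) \big).
\end{equation}
By Theorem \ref{thm:genSS}, the space $\Hom(Q,\sigma(z)) \simeq \Hom(V_i, \sigma(z) \otimes V_j)$ is zero unless $i = j$ and $z = 0$, in which case it is spanned by $\ev_{V_i}$.

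If $i \neq j$, then $\mt_Q(f \Phi) = 0$ for all $f$. So $\Phi = 0$ by nondegeneracy of $\mt$.

Suppose that $i = j$, and put $e = \tcoev_{V_i} \circ \ev_{V_i}$. Given $f$, define $b \in \C$ by $\ev_{V_i} \circ f = b \cdot \ev_{V_i}$. Equation \eqref{eq:final} says that $\mt_Q(f \Phi) = r^{n+1} b$. Since $\ptr_{V_i^{\vee}}(e) = \id_{V_i}$, we also have
\[
\mt_Q(fe) = \mt_Q(ef) = b\, \mt_Q(e) = b\, \qd(V_i).
\]
Nondegeneracy of $\mt$ now gives $\qd(V_i) \Phi = r^{n+1} e$, which is \eqref{eq:mod}.
\end{proof}

\begin{thebibliography}{EGNO15}

\bibitem[AA17]{AA}
N.~Andruskiewitsch and I.~Angiono, \emph{On finite dimensional Nichols algebras of diagonal type}, Bull. Math. Sci. \textbf{7} (2017), 353--573.

\bibitem[AAY11]{AAY}
N.~Andruskiewitsch, I.~Angiono and H.~Yamane, \emph{On pointed Hopf superalgebras}, Contemp. Math. \textbf{544} (2011), 123--140.

\bibitem[AGP21]{AGP}
C.~Anghel, N.~Geer and B.~Patureau-Mirand, \emph{Relative (pre)-modular categories from special linear Lie superalgebras}, J. Algebra \textbf{586} (2021), 479--525.

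\bibitem[Ang13]{Ang}
I.~Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. \textbf{683} (2013), 189--251.

\bibitem[AY15]{AY}
I.~Angiono and H.~Yamane, \emph{The $R$-matrix of quantum doubles of Nichols algebras of diagonal type}, J. Math. Phys. \textbf{56} (2015), 021702. Numbering as in arXiv:1304.5752.

\bibitem[CGP14]{CGP}
F.~Costantino, N.~Geer and B.~Patureau-Mirand, \emph{Quantum invariants of $3$-manifolds via link surgery presentations and non-semi-simple categories}, J. Topol. \textbf{7} (2014), 1005--1053.

\bibitem[DR22]{DR}
M.~De~Renzi, \emph{Non-semisimple extended topological quantum field theories}, Mem. Amer. Math. Soc. \textbf{277} (2022), no.~1364.

\bibitem[DGP20]{DGP}
M.~De~Renzi, N.~Geer and B.~Patureau-Mirand, \emph{Nonsemisimple quantum invariants and TQFTs from small and unrolled quantum groups}, Algebr. Geom. Topol. \textbf{20} (2020), 3377--3422.

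\bibitem[EGNO15]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr., vol.~205, Amer. Math. Soc., 2015.

\bibitem[GR20]{GR}
A.~Gainutdinov and I.~Runkel, \emph{Projective objects and the modified trace in factorisable finite tensor categories}, Compos. Math. \textbf{156} (2020), 770--821.

\bibitem[GKP22]{GKP}
N.~Geer, J.~Kujawa and B.~Patureau-Mirand, \emph{M-traces in (non-unimodular) pivotal categories}, Algebr. Represent. Theory \textbf{25} (2022), 759--776. Numbering as in arXiv:1809.00499.

\bibitem[GP10]{GP10}
N.~Geer and B.~Patureau-Mirand, \emph{Multivariable link invariants arising from Lie superalgebras of type I}, J. Knot Theory Ramifications \textbf{19} (2010), 93--115.

\bibitem[GP18]{GP18}
N.~Geer and B.~Patureau-Mirand, \emph{The trace on projective representations of quantum groups}, Lett. Math. Phys. \textbf{108} (2018), 117--140.

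\bibitem[GPR21]{GPR}
N.~Geer, B.~Patureau-Mirand and M.~Rupert, \emph{Some remarks on relative modular categories}, arXiv:2110.15518.

\bibitem[Hec10]{Hec}
I.~Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra \textbf{323} (2010), 2130--2182.

\bibitem[HY10]{HY}
I.~Heckenberger and H.~Yamane, \emph{Drinfel'd doubles and Shapovalov determinants}, Rev. Un. Mat. Argentina \textbf{51} (2010), 107--146.

\bibitem[PY26]{PY}
S.~Porter and M.~B. Young, \emph{Relative modular categories from $\mathfrak{osp}(2 \vert 2n)$}, arXiv:2608.06333.

\bibitem[Ser77]{Ser}
J.-P. Serre, \emph{Linear representations of finite groups}, Grad. Texts in Math., vol.~42, Springer, 1977.

\bibitem[Vay19]{Vay}
C.~Vay, \emph{On projective modules over finite quantum groups}, Transform. Groups \textbf{24} (2019), 279--299.

\bibitem[Yam94]{Yam}
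H.~Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 15--87.

\end{thebibliography}

\end{document}
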